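\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}
\newtheorem*{notation}{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ann}{\operatorname{Ann}}

\title[Witt rings of flag varieties of ordinary type]
{Witt Rings of Flag Varieties of Ordinary Type\\ via Pontryagin Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19L64 (primary), 55N15, 14M15 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of Hemmert's description of the Witt rings, and hence of
the torsion in the KO-groups, of the complex flag varieties of types $A$, $B$,
$C$ and $D$. With KO-theoretic Pontryagin classes as generators of the
representation ring, one product formula governs all four types. We correct two
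counts of generators and find the ring structure in the family of type $D$ for
which Hemmert obtained only the groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{complex flag variety} is a quotient $X=G/H$ of a simply connected
compact Lie group by the centraliser of a torus. Its complex K-theory has a
uniform description, whereas its real K-theory contains torsion which depends
delicately on $H$. The flag varieties of \emph{ordinary type} are, up to
isomorphism, the following.
\begin{center}
\begin{tabular}{ccl}
Type & $G$ & $H$\\ \hline
$A$ & $SU(n)$ & $S(U(n_1)\times\dots\times U(n_l))$\\
$B$ & $Spin(2n+1)$ & preimage of $SO(2m+1)\times U(n_1)\times\dots\times U(n_l)$\\
$C$ & $Sp(n)$ & $Sp(m)\times U(n_1)\times\dots\times U(n_l)$\\
$D$ & $Spin(2n)$ & preimage of $SO(2m)\times U(n_1)\times\dots\times U(n_l)$
\end{tabular}
\end{center}
Here $n=m+n_1+\dots+n_l$ and $l\geq1$. We put $m=0$ in type $A$ and assume
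$n\geq2$ in types $A$ and $D$. The \emph{Witt group} $W^i(X)$ is the cokernel of
realification $K^0(X)\to KO^{2i}(X)$. These groups form a $\Z_4$-graded ring
$W^*(X)$. Both $KO^{2i+1}(X)$ and the torsion subgroup of $KO^{2i}(X)$ are
isomorphic to $W^{i+1}(X)$ \cite[Lemma 1.2]{Z}.

The first computations used the Atiyah--Hirzebruch spectral sequence. In type
$A$ this line of work leads from projective spaces \cite{F} and Grassmannians
\cite{KH} to partial flag varieties \cite{KKO} and certain flag bundles
\cite{MT}. Zibrowius \cite{Z} treated all full flag varieties by another method,
based on the Tate cohomology of $K^0(X)$. Hemmert \cite{H} extended it to all
flag varieties of ordinary type, with the proofs for type $D$ appearing in his
thesis \cite{Ht}. Later, Hemmert and Zibrowius \cite{HZ} gave a root-theoretic
treatment of a class of flag varieties whose Witt rings are exterior algebras.
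The related Witt-sheaf cohomology in type $A$ is computed in \cite{HMW}.

Our aim is a short proof of the results of \cite{H}. To state them, put
\[
d_0=\lfloor m/2\rfloor,\quad d_p=\lfloor n_p/2\rfloor\ \ (p\geq1),\quad
d=d_1+\dots+d_l,\quad N=d_0+d.
\]
Take indeterminates $q_i^{(p)}$ for $0\leq p\leq l$ and $1\leq i\leq d_p$, set
$q_0^{(p)}=1$, and define
\[
q^{(p)}(s)=\sum_{i=0}^{d_p}q_i^{(p)}s^i,\qquad
\sum_{j}f_js^j=\prod_{p=0}^l q^{(p)}(s),\qquad
F=\Z_2\bigl[q_i^{(p)}\bigr]\big/(f_1,\dots,f_N).
\]
This is Borel's presentation of the mod 2 cohomology of
$U(N)/(U(d_0)\times\dots\times U(d_l))$, but we place all of $F$ in degree 0.
We have $f_N=\alpha\beta$, where
\[
\alpha=q^{(0)}_{d_0},\qquad \beta=q^{(1)}_{d_1}\cdots q^{(l)}_{d_l}.
\]
Call $H$ \emph{special} if the type is $D$ and $m$ is even and positive.

\begin{maintheorem}\label{main}
If $H$ is not special, there is an isomorphism of $\Z_4$-graded rings
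\[
W^*(X)\cong F\otimes\textstyle\bigwedge(u_1,\dots,u_r),
\]
where $g$ of the $u_i$ have degree $1$ and the others have degree $-1$. The
numbers $r$ and $g$ are as follows, with $g=0$ in the cases not listed.
\begin{center}
\upshape
\begin{tabular}{cll}
Type & $r$ & $g$\\ \hline
$A$ & $\lfloor n/2\rfloor-d$ & $1$ if $n\equiv2\pmod 4$ and some $n_p$ is odd\\
$B$ & $n-m-d$ & $1$ if $n\equiv1,2\pmod 4$ and some $n_p$ is odd\\
$C$ & $n-m-d$ & $\lceil n/2\rceil-\lceil m/2\rceil$\\
$D$ & $2\lfloor n/2\rfloor-2d_0-d$ & $2$ if $n\equiv2\pmod 4$ and some $n_p$ is odd\\
 & & $1$ if $n\equiv2\pmod 4$ and no $n_p$ is odd
\end{tabular}
\end{center}
If $H$ is special and some $n_p$ is odd, the same holds with $F$ replaced by
$F[e]/(e^2+\alpha e)$, where $|e|=0$.
\end{maintheorem}

\begin{maintheorem}\label{even}
Let $H$ be special and all $n_p$ be even. Put $E=F[e]/(e^2+\alpha e,\beta e)$ and
\[
M=E/(\beta,e+\alpha)\cdot v_+\ \oplus\ E/(\beta,e)\cdot v_-\ \oplus\
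E/(\alpha,e)\cdot v_0,
\]
with $|e|=0$, $|v_\pm|=n-1$ and $|v_0|=-1$. Make $E\oplus M$ a ring by setting
$M\cdot M=0$. Then, as $\Z_4$-graded rings,
\[
W^*(X)\cong(E\oplus M)\otimes\textstyle\bigwedge(u_1,\dots,u_{d-1}),\qquad |u_i|=-1.
\]
\end{maintheorem}

Theorem \ref{main} and the additive part of Theorem \ref{even} are due to
Hemmert. His presentations differ from ours by a change of variables, given in
section \ref{compare}. Two counts in the arXiv version of \cite{H} need
correcting; in particular, the value of $g$ stated there for type $C$ is too
large by one when $m$ is odd and $n$ is even. The products in Theorem
\ref{even} are left open in \cite{H}.

We keep the framework of \cite{Z,H} and replace the computation inside it. The
two laborious parts of \cite{H} are the type-by-type determination of the
representation ring $R(H)$ and its Tate cohomology, and the study of three
families of inhomogeneous polynomials, whose regularity and dependencies require
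a filtration argument and an induction with formal series. We replace the first
part by a count of orbits of weights. The second is avoided by using the
KO-theoretic Pontryagin classes of Anderson, Brown and Peterson \cite{ABP} in
place of exterior powers. The relations are then the coefficients of the single
product \eqref{product}: the even ones are Borel's relations $f_j$, and the odd
ones eliminate variables. In type $A$, the ring $F$ already occurs in the
$Sq^2$-cohomology computed in \cite{KKO}.

Section \ref{s1} lists the general results that we quote and proves two lemmas
on Tate cohomology. Section \ref{s2} establishes the product formula. Section
\ref{s3} explains how to read off a Witt ring, and section \ref{s4} does so for
each type. One short lemma on polynomials and the comparison with \cite{H} are
deferred to section \ref{s5}. The Appendix gives the ranks of the Witt groups.

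\begin{conventions}
$\Z_n$ means $\Z/n\Z$. Tensor products and exterior algebras are over $\Z_2$.
\end{conventions}

\section{Witt rings and Tate cohomology}\label{s1}

\subsection{The quoted results}
The \emph{Tate cohomology} of an abelian group $A$ with an involution $*$ is
\[
h(A)=h^+(A)\oplus h^-(A),\qquad h^\pm(A)=\ker(1\mp*)/\operatorname{im}(1\pm*).
\]
If $A$ is a \emph{$*$-ring}, that is, a commutative ring with an involution, then
$h(A)$ is a commutative $\Z_2$-algebra. A short exact sequence of $A$-modules
with compatible involutions induces a long exact sequence of $h(A)$-modules. Two
facts are immediate from the definition.
\begin{itemize}
\item[(T1)] If $*$ permutes a $\Z$-basis of $A$, then $h^-(A)=0$ and the fixed
basis elements give a $\Z_2$-basis of $h^+(A)$.
\item[(T2)] The map $A\to h^+(A)$, $a\mapsto[aa^*]$, is a ring homomorphism.
\end{itemize}

Write $K=K^0(X)$. This is a torsion-free $*$-ring under dualisation, and
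$K^1(X)=0$. Let $c_i\colon KO^{2i}(X)\to K$ and $r_i\colon K\to KO^{2i}(X)$ be
complexification and realification. We use the following general results, which
are also the starting point of \cite{H}.
\begin{itemize}
\item[(K1)] (Bott; see \cite[\S1.1]{Z}.) $\ker r_i=\operatorname{im}c_{i-1}$.
\item[(K2)] (Bousfield; see \cite[\S1.2]{Z}.) The $c_i$ induce a ring
isomorphism $W^*(X)\cong h(K)$, taking even degrees to $h^+$ and odd degrees to
$h^-$. We identify these two rings.
\item[(K3)] (Hodgkin, Pittie, Steinberg \cite{P,St}; see \cite[\S2.3]{Z}.) $R(H)$
is a free $R(G)$-module. Taking associated bundles identifies the $*$-ring $K$
with the quotient of $R(H)$ by the ideal generated by the rank zero elements of
$R(G)$.
\item[(K4)] (See \cite[\S\S2.1--2.2]{Z}.) The maps $c_0\colon RO(H)\to R(H)$ and
$c_2\colon RSp(H)\to R(H)$ are injective, and the maps $r_0,r_2$ in the other
direction satisfy $c_ir_i=1+*$. Taking associated bundles gives a ring
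homomorphism $RO(H)\oplus RSp(H)\to KO^0(X)\oplus KO^4(X)$ compatible with these
maps.
\end{itemize}
We say that real virtual representations have degree 0 and quaternionic ones
degree 2. An element $a+a^*$ is of both kinds, and $aa^*$ is real. A self-dual
irreducible representation is of exactly one kind. So by (T1), $h(R(H))$ is a
$\Z_4$-graded ring concentrated in degrees 0 and 2.

\subsection{Quotients and squares}
The first lemma is a form of \cite[Proposition 4.1]{Z}.

\begin{lemma}\label{step}
Let $A$ be a $*$-ring. Suppose either that $J=(\rho)$ and $\theta=\rho$ for a
self-dual non-zero-divisor $\rho$, or that $J=(\rho,\rho^*)$ and
$\theta=\rho\rho^*$ for a regular sequence $\rho,\rho^*$. Then there is an exact
sequence of $h(A)$-modules
\[
0\to h(A)/([\theta])\to h(A/J)\xrightarrow{\ \partial\ }\Ann_{h(A)}[\theta]\to0 .
\]
The map $\partial$ exchanges $h^+$ and $h^-$, and $\partial[u]=[y]$ whenever
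$u+u^*=\theta y$ with $y=y^*$.
\end{lemma}

\begin{proof}
Multiplication by $\theta$ embeds $A$ in $J$. In the first case it is onto. In
the second, $\rho A\cap\rho^*A=\theta A$, so the cokernel is
$\rho A/\theta A\oplus\rho^*A/\theta A$. This has no Tate cohomology, because $*$
exchanges the summands. Thus $\theta\colon h(A)\to h(J)$ is bijective in both
cases. Now take the long exact sequence of $0\to J\to A\to A/J\to0$.
\end{proof}

The next lemma is proved by a different argument in \cite{H}.

\begin{lemma}\label{square}
Every element of $h^-(K)$ has square zero.
\end{lemma}

\begin{proof}
If $u^*=-u$, then $0=\lambda^2(u+u^*)=\lambda^2u+(\lambda^2u)^*-u^2$.
\end{proof}

\section{Representation rings and their Tate cohomology}\label{s2}

\subsection{Generators of $R(G)$}\label{gens}
Let $\lambda_t(U)=\sum_j\lambda^j(U)t^j$ be the total exterior power of a
representation $U$. Following \cite{ABP}, define its \emph{Pontryagin classes}
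$\pi_j(U)$ by
\[
\lambda_t(U)=(1+t)^{\dim U}\,\pi_s(U),\qquad
\pi_s(U)=\sum_{j\geq0}\pi_j(U)s^j,\qquad s=\frac{t}{(1+t)^2}.
\]
For $j>0$, the class $\pi_j(U)$ has rank zero and equals $\lambda^jU$ plus an
integral combination of lower exterior powers. The series $\pi_s$ turns sums into
products. If $U$ has character $\sum_i(x_i+x_i^{-1})$, possibly plus 1, then
\begin{equation}\label{split}
\pi_s(U)=\prod_i(1+Y_is),\qquad Y_i=x_i+x_i^{-1}-2,
\end{equation}
because $(1+x_it)(1+x_i^{-1}t)=(1+t)^2+Y_it$.

If $U$ is real, so are all $\pi_j(U)$. If $U$ is quaternionic, then $\pi_j(U)$
has degree $2j$. Indeed, $\dim U$ is then even, so modulo 2 the series
$(1+t)^{\dim U}s^j$ involves only powers $t^i$ with $i\equiv j\pmod2$. Hence the
$\lambda^iU$ with $i\not\equiv j$ occur in $\pi_j(U)$ with even coefficients,
and $\lambda^iU$ has degree $2i$.

Let $V$ be the standard representation of $G$ and $\pi_j=\pi_j(V)$. Let $\Delta$
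be $\lambda^{n/2}V$ in type $A$ with $n$ even, and the spin representation in
type $B$. Let $\Delta^\pm$ be the half-spin representations in type $D$. A tilde
means that the dimension, which is even, has been subtracted. By the usual
description of $R(G)$ in terms of exterior powers \cite[VI.5--6]{BtD}, it is a
polynomial ring on the following elements of rank zero.
\begin{center}
\begin{tabular}{cll}
Type & Generators & Quaternionic generators\\ \hline
$A$ & $\pi_j,\pi_j^*$ $(1\leq j<n/2)$; $\tilde\Delta$ if $n$ is even
 & $\tilde\Delta$ if $n\equiv2\pmod4$\\
$B$ & $\pi_1,\dots,\pi_{n-1},\tilde\Delta$ & $\tilde\Delta$ if $n\equiv1,2\pmod4$\\
$C$ & $\pi_1,\dots,\pi_n$ & $\pi_j$ for odd $j$\\
$D$ & $\pi_1,\dots,\pi_{n-2},\tilde\Delta^+,\tilde\Delta^-$
 & $\tilde\Delta^\pm$ if $n\equiv2\pmod4$
\end{tabular}
\end{center}
The other generators are real, apart from the dual pairs $\pi_j,\pi_j^*$ in type
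$A$ and $\tilde\Delta^\pm$ in type $D$ with $n$ odd. In type $D$ we have
$(\Delta^++\Delta^-)^2=\prod(Y_i+4)$ and $(\Delta^+-\Delta^-)^2=\prod Y_i$, whence
\begin{equation}\label{halfspin}
(\Delta^+-\Delta^-)^2=\pi_n,\qquad
\Delta^+\Delta^-=\pi_{n-1}+4\pi_{n-2}+\dots+4^{n-1}.
\end{equation}

\subsection{Tate cohomology of $R(H)$}
\begin{notation}
The weight lattice $\Omega\subset\mathbb{Q}^n$ of $G$ is $\Z^n$ in type $C$ and
$\Z^n\cup(\Z+\frac12)^n$ in types $B$ and $D$. In type $A$ it consists of the
vectors with sum zero whose coordinates differ by integers. Divide the
coordinates into blocks $0,1,\dots,l$ of sizes $m,n_1,\dots,n_l$. The Weyl group
$\mathcal W$ of $H$ permutes each block and changes signs in block 0, an even
number of them in type $D$. We have $R(H)=\Z[\Omega]^{\mathcal W}$.

Put $m'=m-1$ in type $D$ with $m$ odd, and $m'=m$ otherwise. Let $\sigma$ be the
involution of $\Omega$ which fixes the first $m'$ coordinates of block 0, negates
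the remaining one if there is one, and acts on every other block by
\[
(a_1,\dots,a_{n_p})\mapsto(-a_{n_p},\dots,-a_1).
\]
So there are $m'$ \emph{fixed} coordinates, $d$ \emph{pairs} of coordinates, and
$k=n-m'-2d$ \emph{negated} coordinates. Since $-\sigma\in\mathcal W$, the
involution $\sigma$ induces the duality on $R(H)$.

A $\sigma$-invariant weight is determined by its fixed coordinates and the first
coordinate of each pair. This identifies $L=\Omega^\sigma$ with $\Z^{m'+d}$ if
$k>0$ or the type is $C$, which we call the \emph{integral case}. Otherwise it
identifies $L$ with $\Z^{m'+d}\cup(\Z+\frac12)^{m'+d}$. Let $\Gamma$ be the group
of signed permutations of these $m'+d$ coordinates which preserve the blocks. If
$H$ is special, allow only an even number of sign changes in block 0.
\end{notation}

The involution $\sigma$ and its invariant dominant weights are also central to
\cite{HZ}. The map in the next lemma is restriction to fixed points followed by
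reduction modulo 2, as in the Brauer homomorphism (compare \cite[\S3]{TV}).

\begin{lemma}\label{brauer}
The inclusion $R(H)\subset\Z[\Omega]$ induces a ring isomorphism from $h(R(H))$
onto the subring $\Z_2[L]^\Gamma$ of $h(\Z[\Omega],\sigma)=\Z_2[L]$.
\end{lemma}

\begin{proof}
By (T1), the sums over the $\sigma$-stable $\mathcal W$-orbits $O$ form a basis
of $h(R(H))$, and the sum over $O$ maps to the sum over $O\cap L$. Each
$\mathcal W$-orbit contains exactly one $H$-dominant weight. As $\sigma$
preserves dominance, $O\cap L$ is not empty. Each $\Gamma$-orbit in $L$ lies in a
$\sigma$-stable $\mathcal W$-orbit and contains a dominant weight, obtained by
changing signs and sorting. Thus $O\mapsto O\cap L$ is a bijection onto the set
of $\Gamma$-orbits.
\end{proof}

Let $x_1,\dots,x_{m'}$ and $w_1,\dots,w_d$ be the Laurent variables in $\Z_2[L]$
belonging to the fixed coordinates and to the pairs. Put $y_i=x_i+x_i^{-1}$ and
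$z_j=w_j+w_j^{-1}$, and define
\[
\gamma(s)=\sum_i\gamma_is^i=\prod_{i=1}^{m'}(1+y_is),\qquad
q^{(p)}(s)=\prod_{j\text{ in block }p}(1+z_js)\quad(p\geq1).
\]
Let $S$ be the polynomial ring over $\Z_2$ on these elementary symmetric
functions. Setting $q^{(0)}_i=\gamma_{2i}$, we see that $S$ is freely generated by
the indeterminates $q^{(p)}_i$ of the introduction and the $\gamma_i$ with
$i\leq m'$ odd. Finally, put
\[
\omega=\prod_{j=1}^d\bigl(w_j^{1/2}+w_j^{-1/2}\bigr),\qquad
\delta=\omega\prod_{i=1}^{m'}\bigl(x_i^{1/2}+x_i^{-1/2}\bigr),\qquad
\text{so that }\ \delta^2=\gamma_{m'}\beta .
\]
For special $H$, let $\epsilon_\pm$ be the half-spin characters of $Spin(2m)$
modulo 2, and put $e=\epsilon_+^2$ and $\delta_\pm=\epsilon_\pm\omega$. Using
\eqref{halfspin}, we have
\begin{equation}\label{eps}
\epsilon_+\epsilon_-=\gamma_{m-1},\qquad
\epsilon_+^2+\epsilon_-^2=\gamma_m=\alpha,\qquad \omega^2=\beta,\qquad
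\delta_++\delta_-=\delta .
\end{equation}
The square of a half-spin representation is then a real representation of
$SO(2m)$, so $|e|=0$.

\begin{proposition}\label{basis}
The ring $h(R(H))$ is a free $S$-module with the following basis.
\begin{center}
\upshape
\begin{tabular}{l|cc}
 & integral case & otherwise\\ \hline
$H$ not special & $1$ & $1,\delta$\\
$H$ special & $1,e$ & $1,e,\delta_+,\delta_-$
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
The invariants of $x\mapsto x^{-1}$ are the polynomials in $x+x^{-1}$ if the
exponents are integers, and $x^{1/2}+x^{-1/2}$ times these if the exponents lie in
$\Z+\frac12$. Applying this to each variable and then taking symmetric
polynomials deals with every block except block 0 for special $H$.

For that block, the invariants with either kind of exponent form the ring
$R(Spin(2m))/2=\Z_2[\gamma_1,\dots,\gamma_{m-2},\epsilon_+,\epsilon_-]$. The
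homogeneous elements $\epsilon_+\epsilon_-$ and $\epsilon_+^2+\epsilon_-^2$ form a
regular sequence in $\Z_2[\epsilon_+,\epsilon_-]$ whose quotient has basis
$1,e,\epsilon_+,\epsilon_-$. So these four elements are a basis over
$\Z_2[\gamma_1,\dots,\gamma_m]$. The first two have integral exponents and the last
two have exponents in $\Z+\frac12$.
\end{proof}

\subsection{The restriction map}
Let $U=V\oplus V^*$ in type $A$ and $U=V$ otherwise. Put
$P_j=[\pi_j(U)]\in h(R(H))$.

\begin{proposition}\label{restrict}
All $q_i^{(p)}$ have degree $0$, and
\begin{equation}\label{product}
\sum_{j\geq0}P_js^j=\gamma(s)\prod_{p=1}^lq^{(p)}(s^2).
\end{equation}
In type $A$ we have $[\pi_j\pi_j^*]=P_{2j}$. The class $[\Delta]$ is $0$ if $k>0$
and $\delta$ if $k=0$. In type $D$ with $n$ even, the classes $[\Delta^\pm]$ are,
in some order, $0,0$ if $k>0$, they are $\delta,0$ if $k=m=0$, and they are
$\delta_+,\delta_-$ if $k=0<m$.
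\end{proposition}

\begin{proof}
We evaluate \eqref{split} in $h(\Z[\Omega],\sigma)$. A fixed coordinate
contributes the factor $1+y_is$. A negated coordinate contributes 1, since there
$Y_i=x_i+\sigma x_i-2$. For the $j$th pair $(i,i')$ we have $Y_{i'}=\sigma Y_i$ and
$x_i\,\sigma x_i=w_j$, so by (T2) its two factors contribute $1+z_js^2$. This
proves \eqref{product}.

The restriction of $U$ to $H$ is a sum of real or quaternionic representations
$U_0,\dots,U_l$, one for each block. The same calculation gives
$\gamma_i=[\pi_i(U_0)]$ and $q_i^{(p)}=[\pi_{2i}(U_p)]$, and the latter class has
degree 0. In type $A$, applying (T2) to $\pi_s(U)=\pi_s(V)\pi_s(V)^*$ gives
$P_{2j}=[\pi_j\pi_j^*]$.

The weights of $\Delta$ and $\Delta^\pm$ have multiplicity one and are of the form
$(\pm\frac12,\dots,\pm\frac12)$. All such vectors occur in type $B$, those with sum
zero in type $A$, and those with a prescribed parity of minus signs in type $D$.
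If $k>0$, none is $\sigma$-invariant. If $k=0$, the invariant ones are those with
one sign of each kind in every pair, and their sums are as stated.
\end{proof}

\section{Outline of the computation}\label{s3}

Fix polynomial generators of $R(G)$ which have rank zero and are permuted by $*$,
each self-dual one being real or quaternionic. To a self-dual generator $\rho$
attach the \emph{relator} $\theta=\rho$, and to a dual pair $\rho,\rho^*$ the real
relator $\theta=\rho\rho^*$. Each relator has a degree $|\theta|\in\{0,2\}$.

For the generators of section \ref{gens}, Proposition \ref{restrict} and
\eqref{halfspin} show that the relators have the following classes in $h(R(H))$.
\begin{equation}\label{list}
\begin{array}{ll}
A: & P_2,P_4,\dots,P_{2\lfloor(n-1)/2\rfloor},\text{ and }[\Delta]\text{ if $n$ is even};\\
B: & P_1,\dots,P_{n-1},[\Delta];\\
C: & P_1,\dots,P_n;\\
D,\ n\text{ odd}: & P_1,\dots,P_{n-1};\\
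D,\ n\text{ even}: & P_1,\dots,P_{n-2},[\Delta^+],[\Delta^-].
\end{array}
\end{equation}
The next proposition condenses the method of \cite{Z} and \cite[\S3]{H}, from
which the argument for the degrees is taken.

\begin{proposition}\label{method}
Suppose that the classes of the relators $\theta_1,\dots,\theta_a$ form a regular
sequence in $h(R(H))$, with quotient $Q$.
\begin{itemize}
\item[(i)] If all other relators $\theta_j$ vanish in $Q$, then
$W^*(X)\cong Q\otimes\bigwedge(u_j\mid j>a)$ with $|u_j|=|\theta_j|-1$.
\item[(ii)] If all other relators except $\theta=\theta_{a+1}$ vanish in $Q$, then
$W^*(X)\cong Q'\otimes\bigwedge(u_j\mid j>a+1)$ with $|u_j|=|\theta_j|-1$. Here $Q'$
is a graded ring with even part $Q/([\theta])$. There is an isomorphism of
$Q$-modules from $\Ann_Q[\theta]$ onto the odd part of $Q'$ which raises degrees by
$|\theta|-1$.
\end{itemize}
\end{proposition}

\begin{proof}
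Let $R_j$ be the quotient of $R(H)$ by the generators belonging to
$\theta_1,\dots,\theta_j$. By (K3), Lemma \ref{step} applies to each step
$R_{j-1}\to R_j$, and the last of these rings is $K$. The first $a$ steps give
$h(R_a)=h^+(R_a)=Q$.

Let $\theta$ be any further relator, let $y\in\Ann_Q[\theta]$ be homogeneous, and
put $i=|y|+|\theta|$. Since $h(R(H))$ is graded, there is an equation
\begin{equation}\label{syzygy}
u+u^*=\nu\theta+\nu_1\theta_1+\dots+\nu_a\theta_a\quad\text{in }R(H),
\end{equation}
in which $\nu$ represents $y$, each coefficient is real or quaternionic, and each
product has degree $i$. By the injectivity in (K4), $r_i(u)$ equals the right-hand
side computed in $RO(H)\oplus RSp(H)$. Relators come from $G$ and have rank zero,
so they vanish in $KO^*(X)$. Hence $r_i(u)$ vanishes there too, and by (K1) the
class $[u]\in h^-(K)$ has degree $i-1$.

Put $Q'=Q$ in case (i) and $Q'=h(R_{a+1})$ in case (ii). Each subsequent relator
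$\theta_j$ vanishes in $Q$. So by Lemma \ref{step}, $h(R_j)$ is free over
$h(R_{j-1})$ on 1 and the class $u_j$ obtained from \eqref{syzygy} with $y=1$. Thus
$h(K)$ is free over $Q'$ on the square-free monomials in the $u_j$, and $u_j^2=0$ in
$h(K)$ by Lemma \ref{square}. In case (ii), the description of $Q'$ is Lemma
\ref{step} again, the isomorphism being $y\mapsto[u]$.
\end{proof}

Call an index $j\geq1$, and the class $P_j$, \emph{essential} if $j$ is odd and at
most $m'$, or even and at most $2N$. There are $m'+d$ essential indices, and none
exceeds $n-k$. The following lemma is proved in section \ref{s5}.

\begin{lemma}\label{key}
The odd essential $P_j$ generate the same ideal of $S$ as the $\gamma_i$ with $i$
odd, and $P_{2j}=f_j$. The essential $P_j$, first the odd and then the even ones in
increasing order, form a regular sequence in $S$ with quotient $F$. All $P_j$ with
$j\geq1$ vanish in this quotient.
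\end{lemma}

By Proposition \ref{basis}, this sequence is also regular in $h(R(H))$.

\section{Computation of the Witt rings}\label{s4}

Two situations cover almost all cases.

\smallskip
(a) \emph{The integral case.} Every essential $P_j$ occurs in \eqref{list}, because
$j\leq n-k$; in type $D$ with $n$ even, note that $k$ is even and hence at least 2.
The other relators vanish modulo these, by Lemma \ref{key} and Proposition
\ref{restrict}. So Proposition \ref{method}(i) applies. If $H$ is not special, then
$Q=F$. If $H$ is special, then $Q=F[e]/(e^2+\alpha e)$, as
$e^2+\alpha e=\gamma_{m-1}^2$ by \eqref{eps}.

\smallskip
(b) \emph{The non-integral case with $m$ even and $H$ not special.} Here $n=2N$ and
$h(R(H))=S\oplus S\delta$ with $\delta^2=P_n$. The list \eqref{list} contains $\delta$
and all essential $P_j$ with $j<n$. Replacing the last term $P_n$ of our regular
sequence by its square root $\delta$ gives a regular sequence with quotient $F$. So
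Proposition \ref{method}(i) applies with $Q=F$.

\smallskip
In both situations $m'+d$ relators are used up. Each one left over gives an
exterior generator, of degree 1 if it is quaternionic and of degree $-1$ if it is
real.

\subsection{Type $A$}
One of (a) and (b) applies, and there are $\lfloor n/2\rfloor$ relators. The only
quaternionic one is $\tilde\Delta$ for $n\equiv2\pmod4$. It is left over exactly
when $k>0$, that is, when some $n_p$ is odd. This proves Theorem \ref{main} in type
$A$.

\subsection{Type $B$}
There are $n$ relators. The only quaternionic one is $\tilde\Delta$ for
$n\equiv1,2\pmod4$. It is left over in (a) and used up in (b).

The remaining case is that $k=0$ and $m$ is odd. Then $n$ is odd and $m<n$, so $n$
is not essential and all essential $P_j$ occur in \eqref{list}. Since
$\delta^2=P_n$, their quotient is $Q=F[\delta]/(\delta^2)$. Apply Proposition
\ref{method}(ii) with $\theta=\tilde\Delta$. We have $Q/(\delta)=F$, and
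$\Ann_Q\delta=F\delta$ is free of rank one over $F$. With Lemma \ref{square} this
gives $Q'=F\otimes\bigwedge(u)$, where $|u|=2|\theta|-1=-1$. This proves Theorem
\ref{main} in type $B$.

\subsection{Type $C$}
Here (a) applies, and there are $n$ relators. The quaternionic ones left over are
the $\pi_j$ with $j$ odd and $m<j\leq n$. Their number is
$\lceil n/2\rceil-\lceil m/2\rceil$. This proves Theorem \ref{main} in type $C$.

\subsection{Type $D$}\label{typeD}
Under the hypotheses of Theorem \ref{main}, one of (a) and (b) applies. There are
$2\lfloor n/2\rfloor$ relators, and $m'=2d_0$. The only quaternionic relators are
$\tilde\Delta^\pm$ for $n\equiv2\pmod4$. Both are left over if some $n_p$ is odd, and
otherwise one is. This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{even}]
Now $k=0$ and $n=2N$. Put $\hat F=\Z_2[q_i^{(p)}]/(f_1,\dots,f_{N-1})$. In this ring
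$f_N=\alpha\beta$, and hence each of $\alpha$ and $\beta$, is a non-zero-divisor. The
quotient of $h(R(H))$ by the essential $P_j$ with $j<n$ is free over $\hat F$ on
$1,e,\delta_+,\delta_-$. By \eqref{eps}, its multiplication is given by
\[
e^2=\alpha e,\quad e\delta_+=\alpha\delta_+,\quad e\delta_-=\delta_+\delta_-=0,\quad
\delta_+^2=\beta e,\quad\delta_-^2=\beta(e+\alpha).
\]
Label the half-spin representations so that $[\Delta^\pm]=\delta_\pm$, and replace the
generator $\tilde\Delta^-$ by $\tilde\Delta^++\tilde\Delta^-$. Its class $\delta$ extends
our regular sequence, because $\delta^2=\alpha\beta$. The ideal $(\delta)$ is spanned over
$\hat F$ by $\delta$, $\alpha\delta_+$, $\beta e$ and $\alpha\beta$. So the quotient is
\[
Q=F\oplus(F/\beta)\,e\oplus(F/\alpha)\,\delta_+ .
\]
Apply Proposition \ref{method}(ii) with $\theta=\tilde\Delta^+$, of degree $n$ modulo 4.
The other relators left over are the $d-1$ real elements
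$\pi_{m+1},\pi_{m+3},\dots,\pi_{n-3}$. In $Q$, the class $\delta_+$ annihilates $e$ and
$\delta_+$. Therefore
\[
Q/(\delta_+)=E,\qquad
\Ann_Q\delta_+=\alpha F\oplus(F/\beta)\,e\oplus(F/\alpha)\,\delta_+ .
\]
Since $\alpha F=\alpha\hat F/\alpha\beta\hat F\cong F/\beta$, the annihilator is isomorphic
to $M$, with $e$, $e+\alpha$, $\delta_+$ corresponding to $v_+$, $v_-$, $v_0$. In $Q'$
these have degrees $n-1$, $n-1$ and $2n-1\equiv-1$.

It remains to see that $M\cdot M=0$. The even part $E$ of $Q'$ lies in degree 0, so
two elements of the same odd degree have product zero. This leaves only $v_\pm v_0$ for
$n\equiv2\pmod4$. Give $R(H)$ a $\Z_2$-grading, called \emph{parity}, in which integral
weights have parity 0 and the others parity 1. The constants $2^{n-1}$ in
$\tilde\Delta^\pm$ are even, so $K/2$ and $h(K/2)$ inherit this grading. The map
$h(K)\to h(K/2)$ is injective, because $K$ is torsion-free and $2h(K)=0$.

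For these $n$, the parts of $h(R(H))$ of degrees 0 and 2 are $S\oplus Se$ and
$S\delta_+\oplus S\delta_-$. So in \eqref{syzygy} we may choose the real coefficients of
parity 0 and the quaternionic ones of parity 1. As $4\mid2^{n-1}$, the right-hand side is
then $z+4z'$, with $z,z'$ self-dual and $z$ of parity $i/2$. Write $z=u'+u'^*$ with $u'$ of
the same parity, and take $u=u'+2z'$. This shows that in $h(K/2)$ the class $v_0$ has
parity 0 and $v_\pm$ has parity 1. Their product has parity 1 and lies in $E$, which has
parity 0. Hence it vanishes.
\end{proof}

\section{Polynomial relations}\label{s5}

\subsection{The polynomials $P_j$}
\begin{proof}[Proof of Lemma \ref{key}]
The odd and even parts of \eqref{product} read
\[
\sum_jP_{2j+1}s^j=\Bigl(\sum_i\gamma_{2i+1}s^i\Bigr)\prod_{p=1}^lq^{(p)}(s),\qquad
\sum_jP_{2j}s^j=\prod_{p=0}^lq^{(p)}(s).
\]
By the first equation, $P_j\equiv\gamma_j$ modulo $(\gamma_1,\gamma_3,\dots,\gamma_{j-2})$
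for odd $j$, where $\gamma_j=0$ for $j>m'$. So the odd essential $P_j$ eliminate the odd
variables one at a time, after which all odd $P_j$ vanish. By the second, $P_{2j}=f_j$,
which is zero for $j>N$.

Give $q_i^{(p)}$ weight $i$. Then $f_1,\dots,f_N$ are $N$ homogeneous polynomials in $N$
variables. Their only common zero over $\overline{\mathbb F}_2$ is the origin, since a
product of polynomials can equal 1 only if every factor is constant. Hence they form a
regular sequence.
\end{proof}

\subsection{Hemmert's polynomials $\mu_j$ and $\xi_j$}\label{compare}
This subsection serves only to translate our theorems into the form given in \cite{H}.
Let $b(t)=\sum_{i=0}^\nu b_it^i$ be a generic palindromic polynomial over $\Z_2$, so that
$b_0=1$ and $b_i=b_{\nu-i}$. There is a unique expansion
\[
b(t)=\sum_{i\leq\nu/2}q_i\,t^i(1+t)^{\nu-2i}=(1+t)^\nu q(s),\qquad s=t/(1+t)^2,
\]
and the passage from the $b_i$ to the $q_i$ is a triangular change of variables. For even
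$\nu$ we have $b_{\nu/2}=q_{\nu/2}$, since $\binom{2j}{j}$ is even for $j>0$.

In types $A$, $C$ and $D$, Hemmert takes as generators the coefficients of such polynomials
$b^{(0)},\dots,b^{(l)}$ of degrees $m,n_1,\dots,n_l$. Since
$\binom{2n}{2j}\equiv\binom nj\pmod2$, his relation $\mu_j$ is the coefficient of $t^j$ in
\[
\prod_{p=0}^lb^{(p)}(t)+(1+t)^n=(1+t)^n\sum_{j\geq1}f_js^j .
\]
Thus $(\mu_1,\dots,\mu_N)=(f_1,\dots,f_N)$. His two further generators for special $H$ are
$e$ and $e+\alpha$.

In type $B$, the polynomial $b^{(0)}$ is replaced by $b(t)=(1+t)^{2m+1}\gamma(s)$, of degree
$2m+1$. The relation $\xi_j$ is the coefficient of $t^j$ in
\[
b(t)\prod_{p=1}^lb^{(p)}(t^2)+(1+t)^{2n+1}=(1+t)^{2n+1}\sum_{j\geq1}P_js^j,
\]
so it is $P_j$ plus a combination of earlier $P_i$. It is imposed for $j\leq m$ and for even
$j\leq2N$. The first $m$ relations kill all odd $P_j$, and the others then kill the remaining
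even ones in turn. The quotient is $F$. When $m$ and all $n_p$ are even, Hemmert replaces
$\xi_n$ by $b_m\prod_{p\geq1}b^{(p)}_{d_p}$. Modulo the odd $\gamma_i$ this is
$\alpha\beta=P_n$, so the quotient is again $F$.

The numbers and degrees of the exterior generators agree with those in \cite{H} after two
corrections. Both can be checked on $\mathbb{CP}^3$, whose Witt ring is an exterior algebra on
one generator of degree $-1$.
\begin{itemize}
\item In type $C$, the number of odd integers in $(m,n]$ is given there as
$\lceil(n-m)/2\rceil$. It is $\lceil n/2\rceil-\lceil m/2\rceil$. The former value would give
$Sp(2)/(Sp(1)\times U(1))=\mathbb{CP}^3$ two generators.
\item In type $D$, the index set $T$ should be $\{m,\dots,n-1\}$ with only the \emph{even}
integers up to $2N$ removed. Removing all of them would give $SO(6)/U(3)=\mathbb{CP}^3$ no
generator.
\end{itemize}

\section*{Appendix A}

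We record the ranks through the polynomial
$\mathcal P=\sum_i\dim W^i(X)\,\tau^i\in\Z[\tau]/(\tau^4-1)$. From Borel's presentation,
$\dim F=N!/(d_0!\cdots d_l!)$. In the situation of Theorem \ref{main},
\[
\mathcal P=\frac{N!}{d_0!\cdots d_l!}\,(1+\tau)^g(1+\tau^{-1})^{r-g},
\]
with an extra factor 2 if $H$ is special.

In the situation of Theorem \ref{even}, give $q_i^{(p)}$ weight $i$. Then $F$, $F/\alpha$ and
$F/\beta$ are quotients of the ring $\hat F$ of section \ref{typeD} by homogeneous
non-zero-divisors of weights $N$, $d_0$ and $d$. Comparing Hilbert series shows that their
dimensions are proportional to these weights. Hence
\[
\mathcal P=\frac{(N-1)!}{d_0!\cdots d_l!}\,
\bigl(N+d+2d\,\tau^{n-1}+d_0\,\tau^{-1}\bigr)(1+\tau^{-1})^{d-1},
\]
which is the additive result stated in \cite[\S4.4]{H}.

\end{document}
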